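\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newenvironment{fact}
{\refstepcounter{equation}\begin{list}{}{\setlength{\leftmargin}{3.5em}
\setlength{\labelwidth}{3em}\setlength{\labelsep}{0.5em}}\item[(\theequation)\hfill]}
{\end{list}}

\def\RR{{\bf R}}
\def\ZZ{{\bf Z}}
\def\one{{\bf 1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{An elementary proof of the fractionality classification\\
for multicommodity flows in directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hirai and Koichi determined the terminal weights $\mu$ for which the
$\mu$-weighted maximum multiflow problem has bounded fractionality,
(i) over all directed networks and (ii) over all Eulerian directed networks.
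The criterion is that the directed tight span, respectively the slimmed
tropical polytope, has dimension at most one, and in that case an integral
optimum exists.
We give a short self-contained proof of the whole classification.
An oriented tree realizing $\mu$ is read off from the bounded edges of a
polyhedron defined by cycle inequalities.
Integrality and the min-max relation come from one splitting-off argument.
Unbounded fractionality is shown by explicit networks.
\end{abstract}

Keywords: multicommodity flows, fractionality, splitting-off,
oriented trees, tight spans

\section{Introduction}
Let $G=(VG,EG)$ be a digraph with capacities $c:EG\to\ZZ_+$ and a set
$S\subseteq VG$ of {\em terminals}; we call $(G,S,c)$ a {\em network}.
A {\em multiflow} assigns nonnegative values to directed paths between
distinct terminals, so that the total value on each edge is within its capacity.
It is {\em $1/m$-integral} if all these values are multiples of $1/m$.
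A {\em directed distance} on $S$ is a function $\mu:S\times S\to\RR_+$ with
$\mu(s,s)=0$ for all $s$; no triangle inequality is required.
A unit of flow from $s$ to $t$ is worth $\mu(s,t)$, and we consider:
\begin{description}
\item[$\mu$-MFP:] \quad Find a multiflow in $(G,S,c)$ of maximum total worth.
\end{description}

Integral optima are known to exist for a single commodity, and for the all-one
distance in Eulerian networks (Lomonosov~\cite{Lom78}, Frank~\cite{Frank89}).
Ibaraki, Karzanov and Nagamochi~\cite{IKN98} extended the latter result to sums
of laminar cut distances.
The {\em fractionality problem}, posed by Karzanov~\cite{Kar89} for undirected
networks, asks for which $\mu$ one denominator $m$ serves all networks.
Hirai and Koichi~\cite{HK} solved its directed version in terms of two
polyhedral spaces, the directed tight span $T_\mu$ and the slimmed tropical
polytope $\bar Q_\mu^{slim}$.
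The first governs general networks and the second governs Eulerian ones.
If the relevant space has dimension at most one, there is an integral optimum
and a min-max relation on an oriented tree.
Otherwise no denominator suffices.

Their proof passes through a duality theory, which turns the dual of
$\mu$-MFP into a facility location problem.
It needs four retraction lemmas, three of them from~\cite{HKdist}, and,
for the negative half, a study of extreme metrics combined with the
Edmonds--Giles lemma.
Babenko and Karzanov~\cite{BK} later gave a combinatorial proof of one
implication, that an oriented-tree realization of $\mu$ yields integral optima.
They cut the tree down to stars with three leaves, apply the Lomonosov--Frank
theorem there, and reroute the resulting flows.
Their method also gives a fast algorithm, which is not our concern here.
We know of no second proof of the other implications.

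The purpose of this paper is to prove the full classification from basic facts
on polyhedra and flow decomposition.
Section~\ref{sec:class} gives the definitions and the statements
(Theorems~\ref{thm:euler} and~\ref{thm:general}).
In Section~\ref{sec:tree} we replace $\bar Q_\mu^{slim}$ by an ordinary convex
polyhedron $\Pi_\mu$, the image of the underlying polyhedron $P_\mu$ under a
linear map.
One local property of $\Pi_\mu$ (Lemma~\ref{lem:pairs}) produces the tree.
In Section~\ref{sec:int} one induction proves integrality and the min-max
relation, for general and Eulerian networks alike.
It uses neither linear programming duality nor an earlier multiflow theorem.
In Section~\ref{sec:unb} we construct, for each $k$, a network in which every
optimal multiflow sends exactly $1-1/k$ along a prescribed path.
The duality theorems of \cite[Section 2]{HK} for higher-dimensional spaces are
not needed, and we do not reprove them.

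Several ingredients have precedents.
Splitting-off by uncrossing minimum cuts is the method of
Lov\'asz~\cite{Lov76}, Frank~\cite{Frank89}, and Frank, Karzanov and
Seb\H{o}~\cite{FKS97}.
Splitting-off is also the last step in~\cite{HK}, where it relies on a
fractional min-max relation proved beforehand.
Locking of partial cuts was studied for undirected networks in~\cite{Hlock},
and the pendant terminals in Section~\ref{subsec:minmax} follow~\cite{BK}.
Step~I in Section~\ref{subsec:real} is a direct proof of what we need from
Hirai's theorem on distances between subtrees~\cite{H06}, which extends a theorem
of Dress~\cite{Dress84}.
The two points used in Step~IV and the interval representation in
Section~\ref{subsec:path} appear in~\cite{HKdist}, and restriction to long
cycles and to pairs of $2$-cycles appears in \cite[Section 4.3]{HK}.
It goes back to Itai~\cite{Itai78} that two directed commodities can force large
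denominators.
Each row of our network $N_k$ is a forced chain like those
in~\cite{DSW26}, and balancing a network by a third commodity is a known
device; see Vygen~\cite{Vygen95}.

\paragraph{Notation.}
We write $\one_X$ for the characteristic vector of $X$, $\one$ for the all-one
vector, and $(a)_+$ for $\max\{a,0\}$.
A vector is {\em positive} if all its coordinates are.
Minimality of points refers to the coordinatewise order.
The restriction of $\mu$ to $U\subseteq S$ is $\mu_U$.
For $X\subseteq VG$, the set of edges leaving $X$ is $\partial X$.
A node is {\em Eulerian} if its entering and leaving capacities agree, and a
network is {\em totally Eulerian} if all its nodes are.
Nodes outside $S$ are {\em inner}.
A single node counts as a directed path.

\section{Classification}\label{sec:class}

\subsection{Preliminary: tight spans, slimmed tropical polytopes, and trees}
The following notions are those of~\cite{HK}. Let
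\[
P_\mu=\{p=(p^c,p^r)\in\RR^S\times\RR^S \mid
p^c(s)+p^r(t)\ge\mu(s,t)\ (s,t\in S)\},
\]
and let $P_\mu^+$ be its nonnegative part.
The sets of minimal points of $P_\mu^+$ and of $P_\mu$ are denoted by $T_\mu$
(the {\em directed tight span}) and $Q_\mu$, respectively.
For $p\in P_\mu$, let $H(p)$ be the digraph on $S$, loops allowed, whose edges
are the pairs $st$ with $p^c(s)+p^r(t)=\mu(s,t)$.
Let $K(p)$ be the corresponding bipartite graph, with nodes $s^c,s^r$ $(s\in S)$
and edges $s^ct^r$.
We also view $p$ as a function on the nodes of $K(p)$.
A point $p$ is in $Q_\mu$ exactly when each node of $H(p)$ has an entering and a
leaving edge.
The smallest face $F(p)$ of $P_\mu$ containing $p$ has one degree of freedom for
each component of $K(p)$: add a constant on its $c$-nodes and subtract it on its
$r$-nodes.

For $p\in Q_\mu$, let $X=X_p$ be the set of nodes with a loop in $H(p)$, and let
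$W=W_p=S\setminus X$. Suppose $X\neq\emptyset$.
The point $p$ is a {\em fat} if $H(p)$ has no edge from $W$ to $X$, or no edge
from $X$ to $W$.
It is {\em degenerate} if $W$ is exactly the set of heads of the edges with tail
in $W$, or exactly the set of tails of the edges with head in $W$.
Since every node has an entering edge, we have the following fact, and likewise
its mirror image.
\begin{fact}\label{f:deg}
A fat with no edge from $W$ to $X$ is degenerate if and only if every node of
$W$ is entered by an edge with tail in $W$.
\end{fact}
The set $Q_\mu^{slim}$ is obtained from $Q_\mu$ by removing the nondegenerate fats.
Let $L_p$ be the linear space spanned by $(\one,-\one)$ and, if $p$ is
degenerate, by $(\one_X,-\one_X)$ as well.
The {\em slimmed tropical polytope} $\bar Q_\mu^{slim}$ arises by identifying
points along these directions. Its dimension is
\[
\dim\bar Q_\mu^{slim}=\max\{\dim (F(p)/L_p)\mid p\in Q_\mu^{slim}\},
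\]
where $F(p)/L_p$ is the image of $F(p)$ modulo $L_p$.
A terminal $s$ is {\em proper} if no fat has a loop at $s$.
A network is {\em properly inner Eulerian} if every node other than a proper
terminal is Eulerian.

A {\em partial cut} is an ordered pair $(A,B)$ of disjoint sets.
Its {\em cut distance} $\delta_{A,B}$ is $1$ on $A\times B$ and $0$ elsewhere.
Write $(A,B)\preceq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$.
A family of partial cuts is {\em laminar} if, for any two members, $(A,B)$ is
comparable with $(A',B')$ or with $(B',A')$.

Let $\Gamma$ be an oriented tree with edge lengths $\alpha\ge0$.
Let $D(u,v)$ be the total length of the edges traversed forward by the path from
$u$ to $v$.
A family of subtrees $F_s$ $(s\in S)$ is an {\em oriented-tree realization} of
$\mu$ if $\mu(s,t)=\min\{D(u,v)\mid u\in VF_s,\ v\in VF_t\}$ for all $s,t$.
For $e\in E\Gamma$, let $A_e$ (resp.\ $B_e$) consist of those $s$ for which $F_s$
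lies in the component of $\Gamma-e$ containing the tail (resp.\ head) of $e$.
These partial cuts form a laminar family, and a realization satisfies
\begin{equation}\label{eq:cutsum}
\mu=\sum_{e\in E\Gamma}\alpha(e)\,\delta_{A_e,B_e}.
\end{equation}

We use some standard facts on polyhedra; see~\cite{Sch86}.
The vertices and bounded edges of a pointed polyhedron form a connected graph.
If a polyhedron $\Pi\subseteq\RR_+^n$ satisfies $\Pi+\RR^n_+=\Pi$, then its set of
minimal points is the union of its bounded faces.
Moreover:
\begin{fact}\label{f:proj}
If a coordinate projection of such a polyhedron $\Pi$ has a bounded face of
dimension at least $2$, then so does $\Pi$.
\end{fact}
Indeed, each minimal point of the projection is the image of a minimal point of
$\Pi$, and $\Pi$ has finitely many faces.

\subsection{Main theorems}
The two theorems below contain Theorems~3.1, 3.4 and~4.1 of~\cite{HK}.
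The accompanying min-max relation is Theorem~\ref{thm:minmax}.
\begin{Thm}\label{thm:euler}
The following conditions on a directed distance $\mu$ are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\dim\bar Q_\mu^{slim}\le1$.
\item[{\rm (b)}] $\mu$ has an oriented-tree realization.
\item[{\rm (c)}] $\mu$ is a nonnegative combination of the cut distances of a
laminar family.
\item[{\rm (d)}] In every properly inner Eulerian network, $\mu$-MFP has an
integral optimum.
\item[{\rm (e)}] For some $m$, $\mu$-MFP has a $1/m$-integral optimum in every
totally Eulerian network.
\end{itemize}
\end{Thm}
\begin{Thm}\label{thm:general}
The following conditions on a directed distance $\mu$ are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\dim T_\mu\le1$.
\item[{\rm (b)}] $\mu$ has an oriented-tree realization in which $\Gamma$ is a
directed path.
\item[{\rm (c)}] In every network, $\mu$-MFP has an integral optimum.
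\item[{\rm (d)}] For some $m$, $\mu$-MFP has a $1/m$-integral optimum in every
network.
\end{itemize}
\end{Thm}
The proofs are assembled from the next three sections as follows.
In Theorem~\ref{thm:euler}, Proposition~\ref{prop:thin} gives
(a)$\Rightarrow$(b), and together with Theorem~\ref{thm:minmax} it gives
(a)$\Rightarrow$(d).
Equation~(\ref{eq:cutsum}) gives (b)$\Rightarrow$(c),
Lemma~\ref{lem:lock} gives (c)$\Rightarrow$(e), and (d)$\Rightarrow$(e) is trivial.
Theorem~\ref{thm:unb}~(2) gives (e)$\Rightarrow$(a).
In Theorem~\ref{thm:general}, the implications
(a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a) are
Proposition~\ref{prop:path}, Theorem~\ref{thm:minmax} and
Theorem~\ref{thm:unb}~(1), respectively, and (c)$\Rightarrow$(d) is trivial.

\section{Tree realizations}\label{sec:tree}
For $p\in P_\mu$ put $\hat p=p^c+p^r\in\RR^S$, and call $p$ a {\em lift} of $\hat p$.
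Our main object is the polyhedron
\[
\Pi_\mu=\{\hat p\mid p\in P_\mu\}.
\]
We say that $\mu$ is {\em thin} if there is no $U\subseteq S$ such that
$\Pi_{\mu_U}$ has a bounded face of dimension at least $2$ containing a positive
point. Restrictions of a thin distance are thin.
\begin{Prop}\label{prop:thin}
Let $\mu$ be a directed distance on $S$.
\begin{itemize}
\item[{\rm (1)}] $\dim\bar Q_\mu^{slim}\le1$ if and only if $\mu$ is thin.
\item[{\rm (2)}] If $\mu$ is thin, then it has an oriented-tree realization in
which $F_s$ is a directed path for every proper terminal $s$.
\end{itemize}
\end{Prop}
After some preparation, we prove (1) in Section~\ref{subsec:dim} and (2) in
Section~\ref{subsec:real}.
Section~\ref{subsec:path} treats the easier case of $T_\mu$.

\subsection{Preliminary: cycle inequalities}
A {\em cycle} $C$ on $S$ is a cyclic sequence of one or more distinct elements,
and $\mu(C)$ is the sum of $\mu$ over its consecutive pairs.
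A lift of $\pi\in\RR^S$ amounts to a solution of
$p^c(t)-p^c(s)\le\pi(t)-\mu(s,t)$ $(s,t\in S)$.
Such a system is solvable exactly when it has no negative cycle. Hence
\begin{equation}\label{eq:cycles}
\Pi_\mu=\Big\{\pi\in\RR^S\ \Big|\ \sum_{s\in C}\pi(s)\ge\mu(C)
\mbox{ for all cycles $C$}\Big\}.
\end{equation}
Loops give $\pi\ge0$, and $\Pi_{\mu_U}$ is the projection of $\Pi_\mu$ to $\RR^U$.
Since $\min p^c+\min p^r\ge0$ on $P_\mu$, any lift can be made nonnegative by
adding a multiple of $(\one,-\one)$.
Let $M$ be the set of minimal points of $\Pi_\mu$.
Summing the inequalities of $P_\mu$ along a cycle shows:
\begin{fact}\label{f:tight}
The inequality of $C$ is tight at $\hat p$ if and only if $C$ is a cycle of $H(p)$.
Thus $\hat p\in M$ if and only if every node lies on a cycle of $H(p)$.
\end{fact}
Put $d(s,t)=\mu(s,t)+\mu(t,s)$.
Call a pair $s,t$ {\em tight} at $\pi$ if $\pi(s)+\pi(t)=d(s,t)$.
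We allow $s=t$, in which case tightness means $\pi(s)=0$.
Thinness is used only through the next lemma.
\begin{Lem}\label{lem:pairs}
Suppose that $\mu$ is thin.
\begin{itemize}
\item[{\rm (1)}] $\Pi_\mu=\{\pi\mid\pi(s)+\pi(t)\ge d(s,t)\ (s,t\in S)\}$.
\item[{\rm (2)}] Let $s,t$ and $u,v$ be tight pairs at $\pi\in\Pi_\mu$, with
$\pi(s)>0$ and $d(u,v)>0$. Then $s$ is tight with $u$ or with $v$.
\end{itemize}
\end{Lem}
\begin{proof}
(1). Suppose that a cycle with node set $U$, $|U|\ge3$, defines a facet of the
full-dimensional polyhedron $\Pi_\mu$.
At a relative interior point $\pi$ of this facet, all tight cycles have node set $U$.
So $\pi$ is positive, and its restriction to $U$ lies in a bounded face of
$\Pi_{\mu_U}$ of dimension $|U|-1\ge2$. This contradicts thinness.

(2). Suppose not. We have $s\ne t$ and $u\ne v$, and neither $s$ nor $t$ is in
$\{u,v\}$, since $s$ would then be tight with $u$ or $v$.
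Restrict $\pi$ to $U=\{s,t,u,v\}$, and move a small amount from $\pi(s)$ to $\pi(t)$.
Now both are positive, and no pair between $\{s,t\}$ and $\{u,v\}$ is tight.
As $\pi(u)+\pi(v)>0$, a much smaller transfer between $u$ and $v$ makes these
two coordinates positive too.
The only tight pairs of the resulting point are $s,t$ and $u,v$.
By (1) for $\mu_U$, it lies in a bounded $2$-dimensional face of $\Pi_{\mu_U}$,
again a contradiction.
\end{proof}
\begin{Lem}\label{lem:edge}
Suppose that $\mu$ is thin. Every bounded face of $\Pi_\mu$ other than a vertex is
a segment $[\sigma,\tau]$ with $\tau-\sigma=\ell(\one_A-\one_B)$, where $\ell>0$ and
$A,B$ are nonempty and disjoint.
On this segment, all pairs in $A\times B$ are tight and all coordinates outside
$A\cup B$ vanish.
\end{Lem}
\begin{proof}
Take a relative interior point $\pi$ of the face and a nonzero direction $z$ of
the face, scaled so that $z(a)=1$ for some $a$.
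We have $z(s)+z(t)=0$ for all tight pairs; in particular $z(s)=0$ if $\pi(s)=0$.
By minimality and Lemma~\ref{lem:pairs}~(1), every element is in a tight pair.
Let $a,b$ be one. Then $z(b)=-1$ and $d(a,b)\ge\pi(a)>0$.
By Lemma~\ref{lem:pairs}~(2), each $s$ with $\pi(s)>0$ is tight with $a$ or $b$.
So $z=\one_A-\one_B$, where $A\cup B$ is the support of $\pi$.
As all nonzero directions have this same support, the face is one-dimensional.

Two elements of $A$, or two of $B$, never form a tight pair.
So any $b'\in B$ is tight with $a$, and Lemma~\ref{lem:pairs}~(2) applied to the
pair $a,b'$ shows that any $a'\in A$ is tight with $b'$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:thin}~(1)}\label{subsec:dim}
Suppose that $\mu$ is not thin.
By (\ref{f:proj}), $\Pi_\mu$ has a bounded face of dimension at least $2$.
Its preimage in $P_\mu$ is a face $F(p)$.
By (\ref{f:tight}), every node lies on a cycle of $H(p)$, so $p\in Q_\mu$.
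If $p$ is a fat, then cycles meeting $W_p$ stay in $W_p$, and $p$ is degenerate by
(\ref{f:deg}). Thus $p\in Q_\mu^{slim}$.
The map $q\mapsto\hat q$ vanishes on $L_p$, and hence $\dim (F(p)/L_p)\ge2$.

The converse rests on the following lemma.
\begin{Lem}\label{lem:strong}
Suppose that $\mu$ is thin, $p\in Q_\mu$, and $H(p)$ is not strongly connected.
Then $p$ is a fat.
If $p$ is degenerate, then the strong components of $H(p)$ are $X_p$ and $W_p$, and
both contain cycles.
\end{Lem}
\begin{proof}
The set $X=X_p$ is the zero set of $\hat p$.
By (\ref{f:tight}) and $\mu\ge0$, it induces a complete digraph.
A node of $W=W_p$ lying on a cycle is a coordinate of $\hat p$ that cannot be
decreased within $\Pi_\mu$, so it is in a tight pair by Lemma~\ref{lem:pairs}~(1).
Tight pairs are cycles of $H(p)$.
Hence, by Lemma~\ref{lem:pairs}~(2), all nodes of $W$ lying on cycles belong to one
strong component $Z$.

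Now $H(p)$ has two distinct strong components, one entered by no edge and the
other left by no edge. Both contain cycles, because $p\in Q_\mu$.
They must therefore be $X$ and $Z$, and so $p$ is a fat.
By symmetry, assume that no edge enters $X$ and no edge leaves $Z$.
If $p$ is degenerate, then by (\ref{f:deg}) we can walk backward within $W$ from any
node of $W$ until we close a cycle. This cycle is in $Z$.
Since no edge leaves $Z$, the starting node is in $Z$. Thus $W=Z$.
\end{proof}
Let $\mu$ be thin and $p\in Q_\mu^{slim}$.
By Lemma~\ref{lem:strong}, every node lies on a cycle of $H(p)$.
So $q\mapsto\hat q$ sends $F(p)$ into a bounded face of $\Pi_\mu$, which has dimension
at most $1$ by Lemma~\ref{lem:edge}.
A direction of $F(p)$ in the kernel of this map has the form $(z,-z)$, with
$z(s)=z(t)$ for all edges $st$ of $H(p)$.
By Lemma~\ref{lem:strong} it belongs to $L_p$.
Hence $\dim(F(p)/L_p)\le1$. \qed

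\subsection{Proof of Proposition~\ref{prop:thin}~(2)}\label{subsec:real}
Let $\mu$ be thin. By Lemma~\ref{lem:edge}, $M$ is a connected graph.
Let $F_s=\{\pi\in M\mid\pi(s)=0\}$.
This is the graph of a nonempty face of $\Pi_\mu$, so it is connected too.
Whenever an edge is written $[\sigma,\tau]$, the symbols $A,B,\ell$ have the meaning
given in Lemma~\ref{lem:edge}.

\medskip
{\bf I.} {\em $M$ is a tree.}
Let $\pi$ be the midpoint of an edge $[\sigma,\tau]$.
Any other point $\pi'\in M$ is minimal, so $\pi'(s)<\pi(s)$ for some $s$, necessarily
in $A\cup B$.
This cannot happen both for some $a\in A$ and for some $b\in B$, since
$\pi'(a)+\pi'(b)\ge d(a,b)=\pi(a)+\pi(b)$.
Thus $M\setminus\{\pi\}$ is the disjoint union of the two relatively open sets
\[
\{\pi'\mid\pi'(a)<\pi(a)\mbox{ for some }a\in A\},\qquad
\{\pi'\mid\pi'(b)<\pi(b)\mbox{ for some }b\in B\},
\]
which contain $\sigma$ and $\tau$, respectively.
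So every edge is a bridge. We also see:
\begin{fact}\label{f:sides}
$F_s$ lies on the $\sigma$-side of the edge if $s\in A$, lies on the $\tau$-side if
$s\in B$, and contains the edge otherwise.
\end{fact}

{\bf II.} {\em Orientation and lengths.}
For each vertex $\sigma$, choose a nonnegative lift $p_\sigma$ minimizing
$\sum_s p^c_\sigma(s)$.
Consider an edge $[\sigma,\tau]$ and put $W=A\cup B$.
Both $H(p_\sigma)$ and $H(p_\tau)$ contain the edges $ab$ and $ba$ for all
$(a,b)\in A\times B$, and both lifts vanish outside $W$. Therefore
\begin{equation}\label{eq:step}
p^c_\tau-p^c_\sigma=\beta\one_A-\gamma\one_B,\qquad
p^r_\tau-p^r_\sigma=\gamma\one_A-\beta\one_B
\end{equation}
for some reals $\beta,\gamma$ with $\beta+\gamma=\ell$.

We claim that $\beta,\gamma\ge0$.
If $\beta<0$, then $\gamma>0$, and so $p^c_\sigma>p^c_\tau\ge0$ on $W$.
For $u\in W$ and $x\notin W$ we get $p_\sigma^c(u)>p^c_\tau(u)\ge\mu(u,x)$, because
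$p_\tau^r(x)=0$.
Hence $p_\sigma+\epsilon(-\one_W,\one_W)$ is a nonnegative lift of $\sigma$ for small
$\epsilon>0$, contrary to the choice of $p_\sigma$.
Exchanging $\sigma$ and $\tau$ shows $\gamma\ge0$.

If $\gamma=0$, orient the edge from $\sigma$ to $\tau$; if $\beta=0$, orient it from
$\tau$ to $\sigma$. In these cases give it length $\ell$.
Otherwise subdivide it, and orient the two halves from $\sigma$ and from $\tau$
toward the new node, with lengths $\beta$ and $\gamma$.
This gives an oriented tree $\Gamma$ with $D(\sigma,\tau)=\beta$ and
$D(\tau,\sigma)=\gamma$, in which each $F_s$ is a subtree.

\medskip
{\bf III.} {\em The subtrees realize $\mu$.}
If $F_s$ and $F_t$ share a vertex $\sigma$, then
$0\le\mu(s,t)\le p^c_\sigma(s)+p^r_\sigma(t)=0$.
Otherwise let $\sigma_0,\ldots,\sigma_n$ be the shortest path in $M$ from $F_s$ to $F_t$.
By (\ref{f:sides}), $s\in A$ and $t\in B$ for each edge $[\sigma_{i-1},\sigma_i]$.
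Summing (\ref{eq:step}) gives $p^c_{\sigma_n}(s)=D(\sigma_0,\sigma_n)$.
Also $p^r_{\sigma_n}(t)=0$, and $s,t$ is tight at $\sigma_n$.
Hence $\mu(s,t)=D(\sigma_0,\sigma_n)$, which is the distance from $F_s$ to $F_t$.

\medskip
{\bf IV.} {\em Proper terminals.}
Extend $\sigma\mapsto p_\sigma$ linearly over the edges of $M$, so that each $\pi\in M$
has a nonnegative lift $p_\pi$.
Let $s$ be proper, and define
\[
p^c(u)=\mu(u,s),\qquad p^r(u)=\max_{t\in S}\{\mu(t,u)-\mu(t,s)\}\qquad(u\in S).
\]
Then $p\in Q_\mu$ and $p^c(s)=p^r(s)=0$.
Since $s$ is proper, $p$ is not a fat, and $H(p)$ is strongly connected by
Lemma~\ref{lem:strong}.
So $\pi=\hat p$ is a point of $F_s$.
By (\ref{f:tight}), all edges of $H(p)$ are also edges of $H(p_\pi)$.
Thus $p_\pi-p$ is a multiple of $(\one,-\one)$. It vanishes at $s$, and so $p_\pi=p$.

Let $[\sigma,\tau]$ be an edge of $F_s$ such that $\pi\neq\sigma$ and the path from
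$\sigma$ to $\pi$ starts along this edge. Take $a\in A$.
The path leads away from $F_a$.
So by (\ref{eq:step}) and (\ref{f:sides}) the coordinate $p^c(a)$ of the lift never
decreases along it, and increases at the start if $\beta>0$.
But $\sigma\in F_s$ gives $p^c_\sigma(a)\ge\mu(a,s)=p_\pi^c(a)$. Hence $\beta=0$.
If $\pi$ were interior to an edge, this would apply from both ends and give $\ell=0$.
So $\pi$ is a vertex, and all edges of $F_s$ are oriented away from it.

Now start instead from $p^r(u)=\mu(s,u)$ and $p^c(u)=\max_t\{\mu(u,t)-\mu(s,t)\}$, and
follow the coordinate $p^r(a)$.
The same argument gives a vertex toward which all edges of $F_s$ are oriented.
All in-degrees and out-degrees in $F_s$ are thus at most one, and $F_s$ is a
directed path. \qed

\subsection{The directed tight span}\label{subsec:path}
Call $(s,t,u,v)$ a {\em bad quadruple} if $\mu(s,t)>0$, $\mu(u,v)>0$, and
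\[
\mu(s,t)+\mu(u,v)>\mu(s,v)+\mu(u,t).
\]
This forces $s\ne u$ and $t\ne v$. We note:
\begin{fact}\label{f:bad}
$(s,t,u,v)$ is bad if and only if there are positive numbers
$p^c(s),p^c(u),p^r(t),p^r(v)$ satisfying the inequalities of $P_\mu$ with equality for
$st,uv$ and strictly for $sv,ut$.
\end{fact}
The if part is immediate.
For the converse we need $p^c(s)\in(0,\mu(s,t))$ and $p^c(u)\in(0,\mu(u,v))$ with
\[
\mu(s,v)-\mu(u,v)<p^c(s)-p^c(u)<\mu(s,t)-\mu(u,t).
\]
This interval is nonempty and lies within $(-\mu(u,v),\mu(s,t))$, so such numbers exist.
\begin{Prop}\label{prop:path}
$\dim T_\mu\le1$ if and only if there is no bad quadruple.
In this case $\mu$ has an oriented-tree realization on a directed path.
\end{Prop}
\begin{proof}
The numbers in (\ref{f:bad}) give a relative interior point of a bounded $2$-dimensional
face of the projection of $P_\mu^+$ to these four coordinates.
So a bad quadruple implies $\dim T_\mu\ge2$ by (\ref{f:proj}).
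Conversely, let $p$ be in the relative interior of a face of $T_\mu$ of dimension at
least $2$. Then $K(p)$ has two components on which $p$ is positive.
By minimality each has an edge, and these two edges give (\ref{f:bad}).

Suppose that there is no bad quadruple, and let $\Delta=\mu(s^*,t^*)$ be the largest
value of $\mu$. We may assume $\Delta>0$.
If $\mu(s,t)>0$, then $\mu(s,t)+\Delta\le\mu(s,t^*)+\mu(s^*,t)$.
If $\mu(s,t^*)+\mu(s^*,t)>\Delta$, then both terms are positive, and their sum is at
most $\mu(s,t)+\Delta$.
Together these say
\[
\mu(s,t)=(a_t-b_s)_+,\qquad\mbox{where }a_t=\mu(s^*,t),\ b_s=\Delta-\mu(s,t^*).
\]
From $\mu(s,s)=0$ we get $a_s\le b_s$.
The intervals $F_s=[a_s,b_s]$ realize $\mu$ on the real line, subdivided at their
endpoints and oriented increasingly.
\end{proof}

\section{Integrality}\label{sec:int}
For disjoint $A,B\subseteq VG$, an {\em $(A,B)$-cut} is a set $X$ with
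$A\subseteq X\subseteq VG\setminus B$.
Let $\lambda(A,B)$ be the minimum of $c(\partial X)$ over such sets.
No multiflow sends more than $\lambda(A,B)$ from $A$ to $B$; one that sends this
amount {\em locks} $(A,B)$.
A multiflow locking every member of a family is clearly optimal for every
nonnegative combination of the corresponding cut distances.
The aim of this section is the following theorem, which contains
\cite[Theorem 3.2]{HK}.
\begin{Thm}\label{thm:minmax}
Let $(\Gamma,\alpha;\{F_s\}_{s\in S})$ realize $\mu$.
Let $(G,S,c)$ be a network, and put $F_v=\Gamma$ for inner nodes $v$.
Suppose that $F_v$ is a directed path for each non-Eulerian node $v$.
Then some integral multiflow locks every $(A_e,B_e)$.
It is optimal for $\mu$-MFP, and its worth is
\[
\sum_{e\in E\Gamma}\alpha(e)\lambda(A_e,B_e)
=\min_\rho\sum_{xy\in EG}c(xy)D(\rho(x),\rho(y)),
\]
where $\rho$ ranges over the maps $VG\to V\Gamma$ with $\rho(s)\in VF_s$ for $s\in S$.
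\end{Thm}
When $\Gamma$ is itself a directed path, the hypothesis holds in every network.

\subsection{Locking by splitting-off}
\begin{Lem}\label{lem:lock}
Let ${\cal A}$ be a laminar family of partial cuts on $S$.
Suppose that, for each $(A,B)\in{\cal A}$, all nodes outside $A\cup B$ are Eulerian.
Then some integral multiflow locks all members of ${\cal A}$.
\end{Lem}
\begin{proof}
We may assume that all capacities are one, that $G$ has no loop, and that
$(A,B)\in{\cal A}$ implies $(B,A)\in{\cal A}$. Write $V=VG$.
By the Eulerian hypothesis, $c(\partial X)-c(\partial(V\setminus X))$ is the same for all
$(A,B)$-cuts $X$. Hence:
\begin{fact}\label{f:comp}
$X$ is a minimum $(A,B)$-cut if and only if $V\setminus X$ is a minimum $(B,A)$-cut.
\end{fact}
The quantity
$c(\partial X)+c(\partial Y)-c(\partial(X\cap Y))-c(\partial(X\cup Y))$
counts the edges between $X\setminus Y$ and $Y\setminus X$. Hence:
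\begin{fact}\label{f:uncross}
Let $X$ and $Y$ be minimum cuts for $(A,B)\preceq(A',B')$, respectively.
Then $X\cap Y$ and $X\cup Y$ are minimum cuts for $(A,B)$ and $(A',B')$, respectively,
and no edge joins $X\setminus Y$ and $Y\setminus X$ in either direction.
\end{fact}

We use induction on the number of edges.
Suppose first that, for all $(A,B)\in{\cal A}$, every edge leaving a minimum
$(A,B)$-cut goes from $A$ to $B$.
Then the one-edge paths between terminals lock ${\cal A}$.

Otherwise some edge $xv$ leaves a minimum $(A,B)$-cut $Z$, with $v\notin B$ or
$x\notin A$.
Reversing all edges and passing to $V\setminus Z$ and $(B,A)$ exchanges these two
cases, so assume $v\notin B$.
Keeping $xv$ fixed, choose such $(A,B)$ and $Z$ with $|Z|$ maximum. We claim:
\begin{fact}\label{f:max}
If $Y$ is a minimum cut for any $(A',B')\in{\cal A}$ and $xv$ leaves $Y$, then
$Y\subseteq Z$.
\end{fact}
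Indeed, $xv$ joins the two differences of the sets $Z$ and $V\setminus Y$.
By (\ref{f:comp}) and (\ref{f:uncross}), $(A,B)$ is not comparable with $(B',A')$.
So it is comparable with $(A',B')$, and $Z\cup Y$ is a minimum cut for the larger of
the two. The second set of that member lies within $B$, and so misses $v$.
The choice of $Z$ now gives $Y\subseteq Z$.

Since $v\notin B$, the set $Z\cup\{v\}$ is an $(A,B)$-cut.
There is an edge $vz$ with $z\notin Z$, for otherwise this cut would have smaller
capacity than $Z$.
Replace $xv$ and $vz$ by one edge $xz$. Eulerian nodes remain Eulerian.
The capacity of a cut changes only if the cut separates $v$ from both $x$ and $z$, and
then it drops by one.
By (\ref{f:comp}) and (\ref{f:max}), no such cut is minimum for a member of ${\cal A}$.
So all the values $\lambda(A',B')$ are preserved.
By induction the new network has a locking family of edge-disjoint paths.
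Replacing $xz$ by $xv,vz$, and shortcutting if necessary, gives one in $G$.
\end{proof}
For families of full cuts of $S$, this is the directed locking theorem of~\cite{IKN98}.
For the family $\{(\{s\},S\setminus\{s\})\}_{s\in S}$, it is the Lomonosov--Frank theorem.

\subsection{Proof of Theorem~\ref{thm:minmax}}\label{subsec:minmax}
Attach a new terminal $v'$ to each non-Eulerian node $v$, by a single edge whose
capacity makes $v$ Eulerian.
Let $F_{v'}$ be the first node of the directed path $F_v$ if the edge is $vv'$, and the
last node if it is $v'v$.
The subtrees now define a laminar family $(A'_e,B'_e)$ in the enlarged network.
Only the new terminals are non-Eulerian, and they belong to every $A'_e\cup B'_e$.
So Lemma~\ref{lem:lock} gives an integral multiflow locking this family.

If the new edge is $vv'$, then $v'\in B'_e$ implies $v\in B_e$.
If it is $v'v$, then $v'\in A'_e$ implies $v\in A_e$.
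Thus deleting the new terminals turns each path from $A'_e$ to $B'_e$ into a path from
$A_e$ to $B_e$. We discard the paths that are of this kind for no $e$.
Every $(A'_e,B'_e)$-cut restricts to an $(A_e,B_e)$-cut of no larger capacity, so
$\lambda(A'_e,B'_e)\ge\lambda(A_e,B_e)$.
Hence equality holds, and the resulting multiflow locks every $(A_e,B_e)$.
By (\ref{eq:cutsum}) it is optimal, with worth $\sum_e\alpha(e)\lambda(A_e,B_e)$.

It remains to compare this sum with the minimum over $\rho$.
The cost of $\rho$ is $\sum_e\alpha(e)c(\partial X_e)$, where the $(A_e,B_e)$-cut $X_e$ is the
preimage of the tail side of $e$.
So we need a map for which all $X_e$ are minimum cuts.
It suffices to find one in the enlarged network and restrict it.
Fix a root of $\Gamma$.
For each $e$, take that one of $(A'_e,B'_e)$ and $(B'_e,A'_e)$ whose first set is on the
side away from the root, and let $Y_e$ be an inclusion-minimal minimum cut for it.
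By (\ref{f:comp}) and (\ref{f:uncross}), $Y_e\subseteq Y_f$ if $e$ is a descendant of $f$,
and $Y_e\cap Y_f=\emptyset$ if neither edge is a descendant of the other.
So for each node $v$ the edges $e$ with $v\in Y_e$ form a path starting at the root.
Let $\rho(v)$ be its other end.
Each $X_e$ is then $Y_e$ or its complement, and is a minimum $(A'_e,B'_e)$-cut.
In particular no edge separates $\rho(s)$ from $F_s$, so $\rho(s)\in VF_s$. \qed

\section{Unbounded fractionality}\label{sec:unb}
\begin{Thm}\label{thm:unb}
Let $\mu$ be a directed distance on $S$, and let $m$ be a positive integer.
\begin{itemize}
\item[{\rm (1)}] If $\dim T_\mu\ge2$, then in some network $\mu$-MFP has no
$1/m$-integral optimum.
\item[{\rm (2)}] If $\dim\bar Q_\mu^{slim}\ge2$, then in some totally Eulerian network
$\mu$-MFP has no $1/m$-integral optimum.
\end{itemize}
\end{Thm}
Both parts are proved by attaching the terminals to one two-commodity network.

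\subsection{Preliminary: a two-commodity network}
For $k\ge2$, let $N_k$ be the following digraph with unit capacities.
It has sources $g_1,g_2$, sinks $h_1,h_2$, and $k$ internally disjoint paths
\[
g_1\to a_{i1}\to b_{i1}\to a_{i2}\to b_{i2}\to\cdots\to a_{ik}\to b_{ik}\to h_1
\qquad(1\le i\le k),
\]
called {\em rows}.
In addition it has nodes $r_i$ and edges $g_2r_i$, $r_ia_{ij}$, $b_{ij}h_2$ for
$1\le i,j\le k$. Put $q_1=k-1$ and $q_2=k$.
\begin{Lem}\label{lem:gadget}
$N_k$ can carry $q_1$ units from $g_1$ to $h_1$ together with $q_2$ units from $g_2$ to
$h_2$.
Any multiflow carrying at least these amounts sends exactly $1-1/k$ along each row.
\end{Lem}
\begin{proof}
For existence, send $1-1/k$ along each row and $1/k$ along each path
$g_2r_ia_{ij}b_{ij}h_2$.
Conversely, the rows are the only paths from $g_1$ to $h_1$.
Let $\theta_i$ be the value of row $i$.
The second commodity must send one unit through each $r_i$, and each of these paths
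uses an edge $a_{ij}b_{ij}$.
Summing the $k$ capacity constraints of these edges gives $k\theta_i+1\le k$.
Since $\sum_i\theta_i\ge k-1$, equality holds for all $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unb}}
{\bf I.} {\em The data.}
We first find $I,J\subseteq S$ and nonnegative numbers $p^c(s)$ $(s\in I)$, $p^r(t)$
$(t\in J)$ with
\[
p^c(s)+p^r(t)\ge\mu(s,t)\quad(s\in I,\ t\in J),\qquad
p^c(s)+p^r(s)>0\quad(s\in I\cap J).
\]
Let $K$ be the bipartite graph of the pairs $s^ct^r$ for which equality holds.
We require two components $K_1,K_2$ of $K$ on which $p$ is positive; the rest of $K$ is
called $K_3$.
We also require $x:EK\to\ZZ_+$ such that, at each node $u$ of $K$, the sum $w(u)$ of $x$
over the incident edges is positive.

In case (1), take $p$ from Proposition~\ref{prop:path} and (\ref{f:bad}).
Here $K$ consists of two disjoint edges, $K_3$ is empty, and we let $x=\one$.

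In case (2), $\mu$ is not thin by Proposition~\ref{prop:thin}.
Take $U\subseteq S$ and a bounded face of $\Pi_{\mu_U}$ of dimension at least $2$
containing a positive point. Let $I=J=U$.
The preimage of this face in $P_{\mu_U}$ is invariant under translation by
$(\one,-\one)$, so it has dimension at least $3$.
Choose a nonnegative point $p$ in its relative interior.
Then $K=K(p)$ has at least three components, and $\hat p$ is positive and minimal.
If $p$ has zeros on only one side of $K$, a small translation removes them.
If it has zeros on both sides, then any two on opposite sides are adjacent, since
$\mu\ge0$, and so all lie in one component.
In either case $K_1$ and $K_2$ exist, and $K_3$ is nonempty.
By (\ref{f:tight}), we can take for $x$ the sum of the incidence vectors of cycles of
$H(p)$ covering $U$. Then $w(s^c)=w(s^r)$ for all $s\in U$.

Put $w_i=x(EK_i)$.
Multiplying $x$ by a large integer, we can make $w_i$ as large as needed for each
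nonempty $K_i$.

\medskip
{\bf II.} {\em The network.}
Let $k=m+1$. Start from $S$ and a disjoint copy of $N_k$, together with two more
nodes $g_3,h_3$ in case (2).
For each node $s^c$ of $K_i$, add an edge $sg_i$ with capacity $w(s^c)$ and {\em length}
$p^c(s)$.
For each node $t^r$ of $K_i$, add an edge $h_it$ with capacity $w(t^r)$ and length $p^r(t)$.
These are the {\em terminal edges}; all other edges have length zero.
For $i=1,2$, add an edge $g_ih_i$ of capacity $w_i-q_i$.
This completes the network in case (1).

In case (2), consider the excess of entering over leaving capacity at each node $v$
of $N_k$. These numbers do not depend on $x$, and they sum to zero.
Make $v$ Eulerian by adding an edge $g_3v$ or $vh_3$.
The new edges at $g_3$ and those at $h_3$ have the same total capacity $q_3$.
Finally add an edge $g_3h_3$ of capacity $w_3-q_3$.
The network is now totally Eulerian.

\medskip
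{\bf III.} {\em The optimal multiflows.}
An $S$-path from $s$ to $t$ has length at least $p^c(s)+p^r(t)\ge\mu(s,t)$.
So the worth of any multiflow is at most the sum of capacity times length over all
edges, which is
\begin{equation}\label{eq:bound}
\sum_{u\in VK}w(u)p(u)=\sum_{s^ct^r\in EK}x(s^ct^r)\mu(s,t).
\end{equation}
This bound is attained.
By Lemma~\ref{lem:gadget}, we can send $w_i$ units from $g_i$ to $h_i$ for $i=1,2$
simultaneously, using $N_k$ and the edges $g_ih_i$.
In case (2), the capacity left over on the nonterminal edges is balanced at every node
of $N_k$, and therefore forms a flow of value $w_3$ from $g_3$ to $h_3$.
Dividing the $i$-th flow among the edges of $K_i$ in proportion to $x$, and adding the
terminal edges, we obtain a multiflow of worth (\ref{eq:bound}).

Consequently every optimal multiflow saturates all edges of positive length, and uses
only paths whose length equals $\mu(s,t)$.
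Such a path has $s^ct^r\in EK$.
It passes through no third terminal $u$, since that would add $p^c(u)+p^r(u)>0$ to its
length.
For $i=1,2$, the terminal edges at $g_i$ have positive length.
So $w_i$ units travel from $g_i$ to $h_i$ without meeting a terminal on the way.
They avoid $g_3$, which is entered only from terminals, and $h_3$, which is left only
toward terminals.
At most $w_i-q_i$ units use the edge $g_ih_i$, so at least $q_i$ pass through $N_k$.
By Lemma~\ref{lem:gadget}, the paths containing the first row have total value
$1-1/k=m/(m+1)$.
This is not a multiple of $1/m$, so the multiflow is not $1/m$-integral. \qed

\end{document}
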